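\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\DeclareMathOperator{\WCart}{WCart}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
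\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TXn}{\widetilde{X^{\Prism}_{[n]}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title[Sen operators via a relative de Rham complex]{Sen operators beyond the Hodge-Tate locus via a relative de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field. Z.~Liu classified quasi-coherent complexes on certain thickenings of the Hodge-Tate locus in the prismatization of $\cO_K$ by complexes on the Breuil-Kisin chart with a Sen operator. We give a short proof of this classification which treats all the thickenings at once. The inverse functor is the relative de Rham complex of the chart, and the unit and counit are computed at a single point. The proof needs neither d\'evissage nor a set of generators, and it does not take the Hodge-Tate case as an input.
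\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$, and put $X=\Spf(\cO_K)$. Let $E(u)\in W(k)[u]$ be the Eisenstein polynomial of a uniformizer, let $e$ be its degree, and let $\fS=W(k)[[u]]$ be the Breuil-Kisin prism, with $\varphi(u)=u^p$.

Complexes on the Hodge-Tate locus of the prismatization $X^{\Prism}$ are classified by a Sen operator. This is due to Bhatt and Lurie for $K=\mathbb{Q}_p$ \cite[Theorem 3.5.8]{BL22a} and to Ansch\"utz, Heuer and Le Bras in general \cite[Theorem 2.5]{AHLB22}; see \cite{GMW23} for vector bundles. After inverting $p$, vector bundles on the infinitesimal neighborhoods of this locus were described in \cite{Liu23,GMW22}. Liu \cite{Liu24} then proved integral and derived results on these neighborhoods. Our purpose is to give a simpler proof of Liu's classification. For $K=\mathbb{Q}_p$ and $\lambda=E(u)=u-p$ it reads as follows.

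\begin{theorem}[{\cite[Theorem 1.1]{Liu24}}]\label{thm.intro1}
For $1\le n\le p$, pullback to the Breuil-Kisin chart defines a fully faithful functor
\[
\beta^+\colon \cD(\WCart_n)\to\cD(\MIC(\ZZ_p[[\lambda]]/\lambda^n)),\qquad \cE\mapsto(\rho^*\cE,\Theta_{\cE}).
\]
An object $M$ lies in its essential image if and only if
\begin{itemize}
\item $M$ is derived $p$-complete, and
\item $\Theta^p-\Theta$ acts locally nilpotently on $\mathrm{H}^*(M\otimes^{\LL}\FF_p)$.
\end{itemize}
The tensor product may be taken over either $\ZZ_p$ or $\ZZ_p[[\lambda]]/\lambda^n$.
\end{theorem}

Here $\WCart_n$ is the locus in $\WCart=\Spf(\ZZ_p)^{\Prism}$ cut out by the $n$-th power of the Hodge-Tate ideal $\mathcal{I}$. The target consists of complexes with an operator $\Theta$ satisfying the Leibniz rule for the derivation $E\frac{d}{du}$; see Definition \ref{def.MIC}.

For general $K$ there are two families of stacks: the locus $X_n^{\Prism}$ cut out by $\mathcal{I}^n$, and the stack $\TXn$ obtained by adjoining $\mathcal{I}/p$ and killing its $n$-th power (Definition \ref{def.stacks}). Throughout the paper, $(\cX,R)$ is one of the following pairs:
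\begin{enumerate}
\item[(A)] $\cX=X_n^{\Prism}$ and $R=\fS/E^n$, where $1\le n\le 1+\frac{p-1}{e}$;
\item[(B)] $\cX=\TXn$ and $R=\fS[[\frac Ep]]/(\frac Ep)^n$, where $1\le n\le\infty$.
\end{enumerate}
The value $n=\infty$ means that there is no truncation. In both cases $R$ is a local ring with residue field $k$, and we denote its maximal ideal by $\fm$.

\begin{theorem}[{\cite[Theorem 1.6, Remark 1.7]{Liu24}}]\label{thm.intro2}
In cases \textup{(A)} and \textup{(B)}, the functor
\[
\beta^+\colon\cD(\cX)\to\cD(\MIC(R)),\qquad\cE\mapsto(\rho^*\cE,\Theta_{\cE})
\]
is fully faithful. An object $M$ lies in its essential image if and only if
\begin{itemize}
\item $M$ is derived $\fm$-complete, and
\item $\Theta^p-E'(u)^{p-1}\Theta$ acts locally nilpotently on $\mathrm{H}^*(M\otimes_R^{\LL}k)$.
\end{itemize}
\end{theorem}

\begin{remark}
For finite $n$ the ring $R/p$ is artinian, so the first condition is $p$-completeness, as stated in \cite{Liu24}. For $n=\infty$ the completeness condition there has to be read as $\fm$-completeness. Indeed, the $p$-adic completion of $R[(\frac Ep)^{-1}]$ has zero fiber at $k$, and it is not the pullback of a complex on $\cX$.
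\end{remark}

\subsection{The method}
The proof in \cite{Liu24} has two parts. The first constructs two Witt vectors $b$ and $c$, by separate inductions on their components, and assembles them into the isomorphism which defines $\Theta$. The second follows the plan of Bhatt and Lurie. It computes cohomology by d\'evissage to the known Hodge-Tate case, shows that the powers of $\mathcal{I}$ (or of $\mathcal{I}/p$) generate $\cD(\cX)$, and shows that their images generate the proposed essential image. The same plan is used for $q$-prism charts in \cite{Liu25}. Petrov's description of $\WCart_n$ by deformation theory \cite[Proposition 3.17]{Liu24} suggests another route to Theorem \ref{thm.intro1}, which again starts from the Hodge-Tate classification.

We argue in three steps.
\begin{enumerate}
\item Only $c$ has to be constructed, and it is given by a closed formula (Lemma \ref{lem.key}). It makes $E\frac{d}{du}$ into a vector field along the fibers of the chart $\rho\colon\Spf(R)\to\cX$.
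\item For formal reasons, $\beta^+$ has as right adjoint the relative de Rham complex
\[
\dR(M)=\fib(\rho_*M\xrightarrow{\Theta}\rho_*M).
\]
\item The unit and counit can be tested at the closed point. The fiber of $\rho$ there is the divided power line, with the vector field $(1+aT)\frac{d}{dT}$, where $a\in k$ is the residue of $E'(u)$. The unit is invertible by the divided power Poincar\'e lemma. The cone of the counit has cohomology
\[
\varinjlim\bigl(H\xrightarrow{\Theta+a}H\xrightarrow{\Theta+2a}H\xrightarrow{\Theta+3a}\cdots\bigr),\qquad H=\mathrm{H}^*(M\otimes_R^{\LL}k),
\]
up to a shift. Its vanishing is exactly the nilpotence condition.
\end{enumerate}
Steps (2) and (3) replace the whole second part of the original proof. They do not depend on $n$, and for $n=1$ they reprove the theorems of Bhatt-Lurie and Ansch\"utz-Heuer-Le Bras.

\begin{remark}
The stacks, the theorems, and the idea of defining $\Theta$ by a first-order isomorphism of charts are Liu's, extending \cite[Construction 3.5.4]{BL22a}. Our Witt vector $c$ is the one in \cite[Lemma 4.8]{Liu24}; only its verification is shorter. The operator $(1+aT)\frac{d}{dT}$ and its Poincar\'e lemma appear on the Hodge-Tate locus in \cite[Lemma 2.6]{AHLB22}, following \cite[\S3.5]{BL22a}. Recovering a crystal from the de Rham complex of its linearization is a classical device in crystalline cohomology \cite[\S6]{BO78}, and a formula of the same shape gives the Galois realization in \cite{AHLB22}. What we add is the observation that this adjoint, computed at one point, proves the entire classification. We do not revisit the applications in \cite[\S\S5--6]{Liu24}.
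\end{remark}

\subsection*{Outline}
Section \ref{sec.chart} recalls the stacks and describes the fibers of the chart. Section \ref{sec.sen} constructs the Sen operator. Section \ref{sec.class} proves Theorems \ref{thm.intro1} and \ref{thm.intro2}.

\subsection*{Notations and conventions}
\begin{itemize}
\item Stacks are defined on rings in which $p$ is nilpotent, and $\cD(\mathcal{Z})=\lim_{\Spec(S)\to\mathcal{Z}}\cD(S)$. Thus $\cD(\Spf(R))$ is the $\infty$-category of derived $\fm$-complete complexes. Pushforward along an affine flat morphism commutes with base change, and pullback along an affine faithfully flat morphism is conservative.
\item The components of a Witt vector $x$ are $x_0,x_1,\dots$, its ghost components are $w_i(x)$, and $[v]$ is the Teichm\"uller lift of $v$. We write $S[\epsilon]$ for $S[\epsilon]/\epsilon^2$.
\item We use one fact about the kernel $W[F]$ of the Witt vector Frobenius. Over $\ZZ_{(p)}$, the additive coordinate $T=x_0$ identifies $\cO(W[F])$ with the divided power algebra having basis $T^{[i]}=T^i/i!$ (\cite[Lemma 3.2.6]{Dri24}, \cite[Variant 3.4.12]{BL22a}). If $\nu^2=0$, then $[\nu]\in W[F]$, and
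\begin{equation}\label{eq.taylor}
f(x+[\nu])=f(x)+\nu\,\frac{df}{dT}(x)\qquad\text{for }f\in\cO(W[F]),\ x\in W[F].
\end{equation}
This is clear in the universal case, which is $p$-torsion free.
\end{itemize}

\section{The Breuil-Kisin chart}\label{sec.chart}

The material of this section is standard. We include proofs because we need the coordinates.

\subsection{Points of the prismatization}
Let $S$ be a ring in which $p$ is nilpotent. Call $d\in W(S)$ \emph{distinguished} if $d_0$ is nilpotent and $d_1$ is a unit. A Cartier-Witt divisor is a map $I\to W(S)$ from an invertible module which, Zariski locally on $S$, is multiplication by a distinguished element. The groupoid $X^{\Prism}(S)$ classifies such divisors together with a map of animated rings $\cO_K\to W(S)/^{\LL}I$ \cite[\S3]{BL22b}.

A continuous map $\fS\to S$, $u\mapsto v$, lifts to a map $\fS\to W(S)$, $u\mapsto[v]$. Base change of $(E)\subset\fS$ along this lift defines the chart $\rho\colon\Spf(\fS)\to X^{\Prism}$.

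\begin{definition}[{\cite[\S2, \S4]{Liu24}}]\label{def.stacks}
Sending $I\to W(S)$ to $I\otimes_{W(S)}S\to S$ defines a map $X^{\Prism}\to[\Spec(\ZZ[t])/\mathbb{G}_m]$. The stack $X_n^{\Prism}$ is its base change to $[\Spec(\ZZ[t]/t^n)/\mathbb{G}_m]$. The stack $\TXn$ is its base change to $[\Spf(\ZZ[[z]]/z^n)/\mathbb{G}_m]$ along $t\mapsto pz$.
\end{definition}

Concretely, a point with divisor $d$ lies in $X_n^{\Prism}$ when $d_0^n=0$. A lift of it to $\TXn$ is a nilpotent element $z\in S$ with $pz=d_0$ (and $z^n=0$ if $n$ is finite). Replacing $d$ by a unit multiple $db$ replaces $z$ by $b_0z$.

The base change of the chart to $\cX$ is
\[
\rho\colon U=\Spf(R)\to\cX,
\]
where $R=\fS[[z]]/(pz-E,z^n)$ in case (B). By Weierstrass division, $R$ is finite free over $W(k)$ in case (A) and over $W(k)[[z]]/z^n$ in case (B). In particular it is $p$-torsion free.

Consider the polynomial
\[
Q(\xi,d,x)=\frac{E(\xi+dx)-E(\xi)}{d}=E'(\xi)x+\tfrac12E''(\xi)\,dx^2+\cdots\ \in W(k)[\xi,d,x].
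\]

\begin{lemma}\label{lem.points}
A point of $X^{\Prism}(S)$ determines $W(k)$-algebra structures on $S$ and $W(S)$, which depend only on its isomorphism class. Fix such a structure. The points with $I=W(S)$ are then the triples $(d,\xi,\eta)$ in $W(S)$ with $d$ distinguished and $E(\xi)=d\eta$. An isomorphism $(d,\xi,\eta)\to(d',\xi',\eta')$ is a pair $(b,x)\in W(S)^\times\times W(S)$ with
\begin{equation}\label{eq.iso}
d'=db,\qquad\xi'=\xi+dx,\qquad b\eta'=\eta+Q(\xi,d,x).
\end{equation}
The composite of $(b,x)$ followed by $(b',x')$ is $(bb',x+bx')$. The chart sends $v$ to $(E([v]),[v],1)$.
\end{lemma}

\begin{proof}
Since $L_{W(k)/\ZZ}\otimes^{\LL}\FF_p=0$, maps out of $W(k)$ lift uniquely along nilpotent thickenings of $p$-nilpotent animated rings. Apply this to $W_m(S)/^{\LL}d\to S/d_0$ and to $W_m(S)\to S\to S/d_0$, and pass to the limit in $m$. This shows that maps from $W(k)$ to $W(S)/^{\LL}d$, to $W(S)$ and to $S$ are all the same thing.

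The animated ring $W(S)/^{\LL}d$ is the groupoid with objects $\xi\in W(S)$ and arrows $x\colon\xi\to\xi+dx$, composed by addition. The polynomial $E$ sends this arrow to $Q(\xi,d,x)$. As $\cO_K=W(k)[u]/^{\LL}E$, a $W(k)$-algebra map $\cO_K\to W(S)/^{\LL}d$ is an object $\xi$ together with an arrow $\eta\colon0\to E(\xi)$. A homotopy between two such maps is an arrow $x$, which leads from $(\xi,\eta)$ to $(\xi+dx,\eta+Q(\xi,d,x))$.

Finally, an isomorphism between the divisors $d'$ and $d$ is a unit $b$ with $d'=db$. It identifies $W(S)/^{\LL}d'$ with $W(S)/^{\LL}d$ by the identity on objects and multiplication by $b$ on arrows. The stated formulas follow.
\end{proof}

\subsection{Fibers of the chart}

\begin{proposition}\label{prop.fiber}
The map $\rho\colon U\to\cX$ is affine and faithfully flat. Its fiber over an $S$-point with coordinates $(d,\xi,\eta)$ is the functor
\[
Y\colon S'\mapsto\{x\in W(S')\mid \xi+dx=[v]\text{ for some }v\in S'\}.
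\]
The element $x$ corresponds to the isomorphism $(b,x)\colon(d,\xi,\eta)\to\rho(v)$ with $b=\eta+Q(\xi,d,x)$.
\end{proposition}

\begin{proof}
The fiber is the same as that of $\Spf(\fS)\to X^{\Prism}$. By \eqref{eq.iso}, an isomorphism to $\rho(v)$ is determined by $x$, and $x$ lies in $Y(S')$. Conversely, let $x\in Y(S')$ and define $b$ as in the statement, so that $E([v])=db$. Then $E(v)=d_0b_0$ is nilpotent, hence so is $v$. For any map from $S'$ to a perfect field $\kappa$, both $d$ and $E([v])=E(0)$ have valuation $1$ in $W(\kappa)$. Hence $b_0$ is a unit, and so is $b$. Thus $(b,x)$ is an isomorphism.

The first assertion is Zariski local on $S$, so it remains to see that $Y$ is affine and faithfully flat over $S$. We have $Y=\varprojlim Y_m$, where $Y_m\subset W_{m+1}=\mathbb{A}^{m+1}_S$ is defined by the $m$ equations $(\xi+dx)_i=0$, $1\le i\le m$. At a geometric point $\kappa$ of $S$ we have $\xi\in pW(\kappa)$ and $d\in pW(\kappa)^\times$. So $Y_m(\kappa)$ is the set of solutions of $\xi+dx=0$ in $W_{m+1}(\kappa)$, which is a coset of $p^mW_{m+1}(\kappa)$. The fibers of $Y_m$ are therefore nonempty of dimension $1$. An algebra $S[x_0,\dots,x_m]/(f_1,\dots,f_m)$ with fibers of dimension $1$ is flat \cite[Tag 00SW]{Stacks}. Hence $\cO(Y)$ is a filtered colimit of faithfully flat $S$-algebras.
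\end{proof}

\section{Construction of the Sen operator}\label{sec.sen}

The derivation $\partial=E\frac{d}{du}$ of $\fS$ induces a derivation of $R$, with $\partial z=E'(u)z$ in case (B). It takes values in $\fm$. Put $U[\epsilon]=\Spf(R[\epsilon])$, and let
\[
\pr,\ \delta\colon U[\epsilon]\to U
\]
be the maps given by $r\mapsto r$ and $r\mapsto r+\epsilon\,\partial r$. The next lemma is the only place where the bound in (A), or the presence of $E/p$ in (B), is used.

\begin{lemma}\label{lem.key}
For every $i\ge1$ there is $r_i\in\fm$ with $u^{p^i-1}E=\varphi^i(E)\,r_i$. The Witt vector $c=(\epsilon,\epsilon r_1,\epsilon r_2,\dots)\in W(R[\epsilon])$ satisfies
\begin{equation}\label{eq.key}
[u+\epsilon E]=[u]+E([u])\,c.
\end{equation}
\end{lemma}

\begin{proof}
Write $E=u^e+ph$ with $h\in\fS^\times$. We claim that $u^{p-1}E\in p\fm$. In case (B) this holds because $E=pz$. In case (A) we have $e(n-1)\le p-1$, so $u^{p-1}\in(E^{n-1},p)$ and $u^{p-1}E\in pER$.

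It follows that $u^{p-1+e}=u^{p-1}E-pu^{p-1}h\in p\fm$. For $i\ge1$ we have $ep^i\ge p-1+e$, and hence
\[
\varphi^i(E)=u^{ep^i}+p\varphi^i(h)\in pR^\times .
\]
Since $u^{p^i-1}E\in p\fm$, the element $r_i$ exists.

Put $r_0=1$. As $\epsilon^2=0$, we have $w_i(c)=p^i\epsilon r_i$. Also $w_i(E([u]))=\varphi^i(E)$. So the $i$-th ghost component of either side of \eqref{eq.key} is $u^{p^i}+p^i\epsilon u^{p^i-1}E$. This proves \eqref{eq.key}, because $R[\epsilon]$ is $p$-torsion free.
\end{proof}

\begin{proposition}\label{prop.iso}
The Witt vector $c$ defines an isomorphism $\rho\circ\pr\simeq\rho\circ\delta$ of maps $U[\epsilon]\to\cX$ which is the identity modulo $\epsilon$.
\end{proposition}

\begin{proof}
By \eqref{eq.key} and Proposition \ref{prop.fiber}, the pair $(b,c)$ with $b=1+Q([u],E([u]),c)$ is such an isomorphism over $X^{\Prism}$. In case (B) it respects $z$, since $b_0=1+\epsilon E'(u)$ and therefore $b_0z=z+\epsilon\,\partial z$.
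\end{proof}

Let $U_\bullet$ be the $1$-truncated simplicial object with $U_0=U$, $U_1=U[\epsilon]$, faces $\pr$ and $\delta$, and degeneracy $\epsilon\mapsto0$. Proposition \ref{prop.iso} says that $U_\bullet$ is a diagram over $\cX$.

\begin{definition}[{\cite[Definition 3.7]{Liu24}}]\label{def.MIC}
An object of $\cD(\MIC(R))$ is a complex $M\in\cD(R)$ together with a map $\gamma\colon\delta^*M\to\pr^*M=M\oplus\epsilon M$ and a homotopy from $\gamma$ modulo $\epsilon$ to the identity. The \emph{Sen operator} $\Theta$ is defined by $\gamma|_M=1+\epsilon\Theta$.
\end{definition}

The linearity of $\gamma$ is the Leibniz rule $\Theta(rm)=r\Theta(m)+\partial(r)m$. Since $\partial R\subset\fm$, the operator $\Theta$ induces a $k$-linear endomorphism of $M\otimes_R^{\LL}k$. The map $\gamma$ is automatically invertible, so the full subcategory of $\fm$-complete objects is
\[
\widehat{\cD}(\MIC(R))=\lim_{\Delta_{\le1}}\cD(U_\bullet).
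\]
We define $\beta^+\colon\cD(\cX)\to\widehat{\cD}(\MIC(R))$ to be pullback along $U_\bullet\to\cX$.

\begin{remark}[Comparison with Liu's functor]
The ghost components $\varphi^i(E)$, $i\ge1$, are nonzerodivisors in $R[\epsilon]$. So a solution $c$ of \eqref{eq.key}, and with it the isomorphism $(b,c)$, is determined by $c_0$. The isomorphisms of \cite[Lemma 4.8, Remark 4.9]{Liu24} have $c_0=\epsilon$. The isomorphism of \cite[Lemma 3.1]{Liu24} has $b_0=1+\epsilon$, which is the same condition because $b=1+c$ when $E=u-p$. Hence $\beta^+$ is the functor of \cite{Liu24} in every case.
\end{remark}

\section{Classification of quasi-coherent complexes}\label{sec.class}

Let $a\in k$ be the residue of $E'(u)$, and put
\[
\psi=\Theta^p-a^{p-1}\Theta=\prod_{i\in\FF_p}(\Theta+ia)\in k[\Theta].
\]
We prove Theorem \ref{thm.intro2} in the following form.

\begin{theorem}\label{thm.main}
The functor $\beta^+\colon\cD(\cX)\to\widehat{\cD}(\MIC(R))$ has a right adjoint $\dR$, and:
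\begin{enumerate}
\item the unit $\cE\to\dR(\beta^+\cE)$ is an isomorphism for every $\cE$;
\item the counit $\beta^+\dR(M)\to M$ is an isomorphism if and only if $\psi$ acts locally nilpotently on $\mathrm{H}^*(M\otimes_R^{\LL}k)$.
\end{enumerate}
\end{theorem}

We first construct the adjoint, and then compute it at the closed point.

\subsection{The relative de Rham complex}

\begin{proposition}\label{prop.adjoint}
The functor $\beta^+$ has the right adjoint
\[
\dR(M)=\fib(\rho_*M\xrightarrow{\Theta}\rho_*M).
\]
For any map $\Spec(S)\to\cX$, the base change of $\dR$ is the analogous right adjoint for the diagram $U_\bullet\times_{\cX}\Spec(S)$ over $\Spec(S)$, compatibly with units and counits.
\end{proposition}

\begin{proof}
Let $\rho_i\colon U_i\to\cX$ be the structure maps, and regard $M$ as a compatible system of objects $M_i\in\cD(U_i)$. Then
\[
\Map(\beta^+\cE,M)=\lim_{\Delta_{\le1}}\Map(\rho_i^*\cE,M_i)=\Map\bigl(\cE,\lim_{\Delta_{\le1}}\rho_{i*}M_i\bigr).
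\]
In a stable $\infty$-category, the limit of a diagram $C^\bullet$ over $\Delta_{\le1}$ is the fiber of the difference of the two cofaces, viewed as a map $C^0\to\fib(C^1\to C^0)$. Here $C^0=\rho_*M$ and $C^1=\rho_*M\oplus\epsilon\rho_*M$, and the cofaces are $1$ and $1+\epsilon\Theta$. This gives the formula. The maps $\rho_i$ are affine and flat by Proposition \ref{prop.fiber}, so both $\rho_{i*}$ and this finite limit commute with base change.
\end{proof}

\subsection{Computation at the closed point}
Let $o\colon\Spec(k)\to U$ be the closed point. Put $y=\rho\circ o$ and $Y_\bullet=U_\bullet\times_{\cX,y}\Spec(k)$. Let $A=\bigoplus_{i\ge0}k\,T^{[i]}$ be the divided power polynomial algebra over $k$, with augmentation $\ev\colon A\to k$ and derivation
\[
D=(1+aT)\frac{d}{dT},\qquad D(T^{[i]})=T^{[i-1]}+ia\,T^{[i]}\quad(i\ge1).
\]

\begin{proposition}\label{prop.closed}
We have $Y_0=\Spec(A)$ and $Y_1=\Spec(A[\epsilon])$, with faces given by $f\mapsto f$ and $f\mapsto f+\epsilon Df$. The projection $Y_0\to U$ factors through $o$, and the identity of $y$ is the point $\ev$ of $Y_0$.
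\end{proposition}

\begin{proof}
The point $y$ is $(E(0),0,1)$, with $z=0$ in case (B). By Proposition \ref{prop.fiber}, $Y_0$ consists of the Witt vectors $x$ such that $E(0)x=[v]$ for some $v$. Now $E(0)$ is $p$ times a unit, and $p=VF$ in characteristic $p$. So the condition says that $v=0$ and $Fx=0$. Hence $Y_0=W[F]_k=\Spec(A)$, and the identity of $y$ is $x=0$. The isomorphism $(b,x)$ attached to $x$ has
\[
b_0=1+Q(0,0,x_0)=1+aT.
\]
The projection to $U$ is given by $v=0$ and, in case (B), by $z=b_0\cdot0=0$. So it factors through $o$.

Using the face $\pr$, identify $Y_1$ with $Y_0[\epsilon]$. The other face composes $(b,x)$ with the isomorphism of Proposition \ref{prop.iso}. Since all $r_i$ with $i\ge1$ lie in $\fm$, the Witt vector $c$ restricts to $[\epsilon]$ on $Y_1$. By the composition law of Lemma \ref{lem.points}, this face is
\[
x\mapsto x+b\,[\epsilon]=x+[(1+aT)\epsilon].
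\]
By \eqref{eq.taylor}, it acts on functions as $f\mapsto f+\epsilon Df$.
\end{proof}

\begin{lemma}\label{lem.telescope}
Let $H$ be a $k[\Theta]$-module and let $\nabla=D\otimes1+1\otimes\Theta$. The map
\[
(\ev,\nabla)\colon A\otimes_kH\to H\oplus(A\otimes_kH)
\]
is bijective if and only if $\psi$ is locally nilpotent on $H$.
\end{lemma}

\begin{proof}
As $\ev$ is surjective, the map is bijective if and only if the restriction of $\nabla$ to $\ker(\ev)$ is. This restriction is
\[
\bigoplus_{i\ge1}T^{[i]}H\to\bigoplus_{i\ge0}T^{[i]}H,\qquad T^{[i]}h\mapsto T^{[i-1]}h+T^{[i]}(\Theta+ia)h.
\]
It is injective, as one sees from the term of lowest degree. Its cokernel is the usual presentation of
\[
\varinjlim\bigl(H\xrightarrow{-(\Theta+a)}H\xrightarrow{-(\Theta+2a)}H\xrightarrow{-(\Theta+3a)}\cdots\bigr).
\]
Any $p$ consecutive arrows compose to $\pm\psi$. So the cokernel is $H[\psi^{-1}]$, which vanishes exactly when $\psi$ is locally nilpotent.
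\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The functor $o^*=(-)\otimes_R^{\LL}k$ is conservative on $\cD(U)$ by the derived Nakayama lemma. Since $\rho$ is faithfully flat, $y^*=o^*\rho^*$ is conservative on $\cD(\cX)$. It therefore suffices to examine the unit after applying $y^*$ and the counit after applying $o^*$.

(1) Put $N=y^*\cE$. As $Y_\bullet$ is the fiber over $y$, the restriction of $\beta^+\cE$ to $Y_\bullet$ is the pullback of $N$ along $Y_\bullet\to\Spec(k)$. By Propositions \ref{prop.adjoint} and \ref{prop.closed}, the functor $y^*$ takes the unit to
\[
N\to\fib(A\otimes_kN\xrightarrow{D\otimes1}A\otimes_kN).
\]
The derivation $\frac{d}{dT}$ of $A$ is surjective with kernel $k$, and $1+aT$ is a unit because $T^p=0$. So $0\to k\to A\xrightarrow{D}A\to0$ is exact, and the unit is an isomorphism.

(2) Put $N=M\otimes_R^{\LL}k$. Since $Y_0\to U$ factors through $o$, the restriction of $M$ to $Y_0$ is $A\otimes_kN$. On its cohomology $A\otimes_k\mathrm{H}^*(N)$, the second coface is
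\[
f\otimes m\mapsto(f+\epsilon Df)\otimes(m+\epsilon\Theta m).
\]
Hence $y^*\dR(M)$ is the fiber of an endomorphism $\nabla$ of $A\otimes_kN$ which acts on cohomology as $D\otimes1+1\otimes\Theta$.

The counit is the composite $\rho^*\dR(M)\to\rho^*\rho_*M\to M$. At $o$, the second arrow is restriction to the point of $Y_0$ given by the identity of $y$. So $o^*$ takes the counit to
\[
\fib(\nabla)\to A\otimes_kN\xrightarrow{\ev}N.
\]
This is an isomorphism if and only if $(\ev,\nabla)\colon A\otimes_kN\to N\oplus(A\otimes_kN)$ is one, since the two maps have the same fiber. We conclude by applying Lemma \ref{lem.telescope} to each $\mathrm{H}^j(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.intro2}]
A left adjoint with invertible unit is fully faithful, and its essential image consists of the objects with invertible counit. Now apply Theorem \ref{thm.main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.intro1}]
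Take $K=\mathbb{Q}_p$ and $E=\lambda$ in case (A). Then $e=1$ and $a=1$, and Theorem \ref{thm.intro2} gives the statement with the tensor product taken over $R=\ZZ_p[[\lambda]]/\lambda^n$. It remains to compare the nilpotence conditions on $M\otimes_R^{\LL}\FF_p$ and on $M\otimes_{\ZZ_p}^{\LL}\FF_p=M\otimes_R^{\LL}\overline{R}$, where $\overline{R}=R/p$.

In characteristic $p$, local nilpotence of $\Theta^p-\Theta$ on cohomology is preserved by shifts, extensions and filtered colimits, and by replacing $\Theta$ with $\Theta+j$ for $j\in\ZZ$. The $\lambda$-adic filtration of $\overline{R}$ has graded pieces $(\FF_p,\Theta=j)$ for $0\le j<n$. So the condition on $M\otimes_R^{\LL}\FF_p$ implies the condition on $M\otimes_R^{\LL}\overline{R}$. For the converse, use the resolution
\[
\cdots\xrightarrow{\lambda}\overline{R}\xrightarrow{\lambda^{n-1}}\overline{R}\xrightarrow{\lambda}\overline{R}
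\]
of $\FF_p$. Its differentials commute with $\Theta$ when the terms, from right to left, carry the operators $\partial+j$ with $j=0,1,n,n+1,2n,\dots$.
\end{proof}

\begin{corollary}
For $\cE\in\cD(\cX)$ we have
\[
\mathrm{R}\Gamma(\cX,\cE)=\fib(\rho^*\cE\xrightarrow{\Theta_{\cE}}\rho^*\cE).
\]
Moreover, $\beta^+$ identifies $\Perf(\cX)$ with the category of objects $M\in\cD(\MIC(R))$ such that $M$ is perfect over $R$ and $\psi$ is nilpotent on $\mathrm{H}^*(M\otimes_R^{\LL}k)$.
\end{corollary}

\begin{proof}
The first assertion follows by taking global sections in $\cE\simeq\dR(\beta^+\cE)$. For the second, perfectness can be checked on the faithfully flat cover $\rho$, and $\Perf(U)=\Perf(R)$. For perfect $M$ the space $\mathrm{H}^*(M\otimes_R^{\LL}k)$ is finite dimensional, so local nilpotence is nilpotence.
\end{proof}

\end{document}
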